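\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,stmaryrd,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
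\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\mor}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}

\title[Creeping flows of FENE-P fluids]{On the global well-posedness of
three-dimensional creeping flows of FENE-P fluids with stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the FENE-P model with stress diffusion at zero Reynolds number
on the torus, in two and three dimensions. For arbitrarily large initial
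data and forces, and for all positive values of the material parameters, we
prove that there is a unique global strong solution. After any positive time
it obeys bounds that do not depend on the initial data. In two dimensions
the solution is smooth and the polymers stay uniformly away from their
maximal extension. In three dimensions the same holds for stiffer springs or
weak coupling. The energy estimate is supercritical in three dimensions. We
improve it to a subcritical Morrey estimate in time, by showing that the
trace of the conformation tensor follows a convex gradient flow in a
nonlocal metric, up to errors that are small on short time intervals.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with slow flows of a dilute polymer solution
described by the \textit{FENE-P model} \cite{BDJ}. The polymers are
represented by springs of finite maximal length, and the elastic stress
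becomes infinite as this length is approached.

Let $\Omega=(\mathbb{R}/\mathbb{Z})^d$ with $d\in\{2,3\}$. The system reads
\begin{subequations}\label{eq:model}
\begin{alignat}{2}
-\Delta\bu+\nabla\pi&=\mu\Div\big(f(s)\B\big)+\bF,\qquad \Div\bu=0
 &&\quad\text{in }\Omega\times(0,\infty),\label{eq:stokes}\\
\partial_t\B+\bu\cdot\nabla\B+\tfrac1\lambda\big(f(s)\B-\I\big)
 &=\nabla\bu\,\B+\B\nabla^\top\bu+\kappa\Delta\B
 &&\quad\text{in }\Omega\times(0,\infty),\label{eq:B}\\
\B(0)&=\B_0&&\quad\text{in }\Omega.
\end{alignat}
\end{subequations}
The velocity $\bu$ and the pressure $\pi$ have zero mean. The conformation
tensor $\B$ is symmetric and positive semidefinite, and
\[
s\coloneqq\tr\B
\]
is the mean square extension of the polymers. The constant $\mu$ is the
ratio of the elastic modulus to the solvent viscosity, $\lambda$ is the
relaxation time, $\kappa$ is the stress diffusivity, and $\bF$ is a given
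force. The FENE-P spring law with extensibility $b>0$ is
\begin{equation}\label{eq:fenep}
f(s)=\frac{b}{b-s},\qquad 0\le s<b.
\end{equation}
With $\Phi(s)\coloneqq\int_0^sf$, smooth solutions satisfy the energy
identity (cf.~\cite{BB2018,HL})
\begin{equation}\label{eq:energy}
\begin{aligned}
\frac\mu2\ddt\int_\Omega\big(\Phi(s)-\ln\det\B\big)\dx
&+\int_\Omega\abs{\nabla\bu}^2\dx
+\frac{\mu}{2\lambda}\int_\Omega\tr\big(\B(f(s)\I-\B^{-1})^2\big)\dx\\
&+\frac{\mu\kappa}{2}\int_\Omega\big(f'(s)\abs{\nabla s}^2
-\nabla\B:\nabla\B^{-1}\big)\dx=\int_\Omega\bF\cdot\bu\dx .
\end{aligned}
\end{equation}
This bounds $\nabla\bu$ and $f(s)$ in $L^2_tL^2_x$. In three dimensions, the
corresponding norm of $\nabla\bu$ that is invariant under parabolic scaling
is that of $L^4_tL^2_x$. Thus \eqref{eq:energy} is supercritical, by the same
margin as the energy inequality of the Navier--Stokes equations. Our aim is
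to show that \eqref{eq:model} is nevertheless globally well posed.

\subsection{State of the Art}
FENE-P is one of the standard models of computational rheology, where stress
diffusion is often included \cite{SB}. The periodic, inertialess setting is
used to study purely elastic instabilities; see Thomases \cite{Thomases} for
two-dimensional and Gutierrez-Castillo--Kagel--Thomases \cite{GKT} for
three-dimensional simulations.

The large-data theory of the FENE-P model is so far a theory of weak
solutions, with $\nabla\bu$ and the stress in $L^2_tL^2_x$. Masmoudi
\cite{Masmoudi} constructed such solutions for the incompressible model with
inertia and $\kappa=0$. For $\kappa>0$ they were obtained by
Barrett--Boyaval \cite{BB2018} in two dimensions, and by Barrett--S\"uli
\cite{BS2018} for a compressible model in two and three dimensions. These are
the results closest to ours. Recently, Peng gave continuation criteria for
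strong planar solutions with $\kappa=0$ \cite{Peng1}, and numerical error
estimates for $\kappa>0$ under the hypothesis that a smooth solution exists
and stays away from $s=b$ \cite{Peng2}.

More is known for the Oldroyd-B model, $f\equiv1$, with stress diffusion in
the plane. Barrett--Boyaval \cite{BB2011} constructed weak solutions, and
Constantin--Kliegl \cite{CK} proved global regularity. We refer to
\cite{BMR} for related rate-type fluids, and to Wang--Zhang--Zhang
\cite{WZZ} for creeping flows in bounded planar domains. These proofs use
that the energy is critical when $d=2$, and the stress in these models has no
singularity. In three dimensions, weak solutions for a modified free energy
are due to Bathory--Bul\'\i\v{c}ek--M\'alek \cite{BBM}. For creeping flows
without diffusion, Kupferman--Mangoubi--Titi \cite{KMT} proved a breakdown
criterion. Constantin--Sun \cite{CS} obtained global solutions for small
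data, and for large data in a model whose spring potential responds to high
strain rates. Large-data regularity is also known for some models in which
the stress is bounded a priori; see Otto--Tzavaras \cite{OT} for rigid rods
and Chupin \cite{Chupin} for planar differential models.

We are not aware of an earlier theorem on uniqueness, or on global strong
solutions, for the FENE-P model with general large data. This applies already
to \eqref{eq:model} with $d=2$.

\subsection{Main Results}
We work with a class of spring laws that contains \eqref{eq:fenep}.

\begin{assumption}\label{ass}
Let $d\in\{2,3\}$ and $\mu,\lambda,\kappa,b>0$.
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item The force $\bF$ is smooth on $\Omega\times[0,\infty)$, has zero spatial
mean, and is bounded together with each of its derivatives.
\item\label{H2} The function $f\in C^\infty([0,b))$ is positive,
nondecreasing and convex, and $f(s)\to\infty$ as $s\to b$. There are $C_f>0$
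and $m\ge3$ with $f(s)\le C_f(b-s)^{-m}$.
\end{enumerate}
\end{assumption}

The requirement $m\ge3$ is no restriction, since $m$ may be increased.

\begin{definition}\label{def:strong}
A pair $(\bu,\B)$ is a strong solution on a compact time interval $J$ if
\begin{enumerate}
\item $\B$ is symmetric and positive semidefinite, and $s<b$ a.e.;
\item $\B\in L^\infty(J;H^2)\cap W^{1,\infty}(J;L^2)$,
$f(s)\in L^\infty(J;L^2)$ and $\bu\in L^\infty(J;H^1)$;
\item \eqref{eq:stokes} holds in distributions for some $\pi$, and
\eqref{eq:B} holds a.e.
\end{enumerate}
It is a global strong solution if this is true for every $J=[0,T]$.
\end{definition}

\begin{theorem}[Proved in Section \ref{sec:limit}]\label{thm:main}
Suppose that Assumption \ref{ass} is satisfied. Let $\B_0\in H^2$ be
symmetric and positive semidefinite, with $\tr\B_0<b$ a.e.~and
$f(\tr\B_0)\in L^2$. Then \eqref{eq:model} has exactly one global strong
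solution, and the norms in Definition \ref{def:strong} are finite on
$[0,\infty)$. For each $\tau>0$ there is a constant $C_\tau$, independent of
$\B_0$, such that for a.e.~$t\ge\tau$
\begin{equation}\label{eq:universal}
\norm{\B(t)}_{H^2}+\norm{\partial_t\B(t)}_{L^2}+\norm{f(s(t))}_{L^2}
+\norm{\bu(t)}_{H^1}\le C_\tau,\qquad \B(t)\ge C_\tau^{-1}\I .
\end{equation}
Two such solutions satisfy
$\norm{\B_1(t)-\B_2(t)}_{L^2}\le Ce^{Ct}\norm{\B_1(0)-\B_2(0)}_{L^2}$, where
$C$ depends on the initial data only through bounds for
$\norm{\B_i(0)}_{H^2}$ and $\norm{f(\tr\B_i(0))}_{L^2}$.
\end{theorem}

\begin{theorem}[Proved in Section \ref{sec:separation}]\label{thm:smooth}
In the situation of Theorem \ref{thm:main}, assume that one of the following
holds on $[0,b)$ for some $c_f>0$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d=2$ and $f'(s)\ge c_f(b-s)^{-2}$;
\item $f(s)\ge c_f(b-s)^{-3}$;
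\item $f(s)\ge c_f(b-s)^{-1}$ and $\mu\lambda b\le c_*$, where $c_*>0$ is an
absolute constant.
\end{enumerate}
Then $(\bu,\B)$ is smooth for $t>0$. For each $\tau>0$ there is $c_\tau>0$,
independent of $\B_0$, with
\[
\tr\B\le b-c_\tau\quad\text{in }\Omega\times[\tau,\infty),
\]
and every derivative of $(\bu,\B)$ is bounded on this set independently of
$\B_0$.
\end{theorem}

\begin{remark}[The FENE-P law]
For \eqref{eq:fenep}, Theorem \ref{thm:main} holds without any restriction in
both dimensions, and so does Theorem \ref{thm:smooth} for $d=2$. If $d=3$ and
$\mu\lambda b$ is large, we do not prove smoothness: the continuous function
$s(t)$ might attain the value $b$ on a null set. Uniqueness does not depend
on excluding this.
\end{remark}

\begin{remark}[Inertia and boundaries]
In contrast to \cite{BB2018,BS2018,Masmoudi}, we treat neither inertia nor
solid walls. The proof uses that the Stokes solution operator is symmetric
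and commutes with derivatives. The constants are not uniform as
$\kappa\to0$.
\end{remark}

\subsection{Strategy of the Proof}
After the velocity is eliminated from the stretching term, the trace of
\eqref{eq:B} becomes
\[
\partial_ts+\bu\cdot\nabla s-\kappa\Delta s+\cT f(s)=h,
\]
where $h$ is bounded and $\cT$ is a symmetric, positive, nonlocal operator of
order zero that depends on $\B$. If $\B$ were constant in $\cT$, and the
drift and $h$ were absent, this would be the gradient flow of a convex
functional $\cH$ in the metric $\cT^{-1}$. The speed of such a flow is
nonincreasing \cite{Brezis}. We use an integrated form of this fact. Put
$A(r)=\int_{t_0-r}^{t_0}\abs{\dot s}^2\dt$ and $t=t_0-r$. Convexity gives
\begin{equation}\label{eq:model-argument}
A(r)=\cH(s(t))-\cH(s(t_0))\le\abs{\dot s(t)}\,\abs{s(t)-s(t_0)}
\le\big(rA(r)A'(r)\big)^{1/2},
\end{equation}
so that $A(r)/r$ is nondecreasing.

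For the actual system, \eqref{eq:model-argument} acquires commutator errors
that are formally as large as the main term. Finite extensibility makes them
smaller. Where $f(s)$ is large, $s$ is close to $b$, so a large stress stores
little energy. Together with a perturbation argument of Meyers' type
\cite{Meyers}, this yields an $L^{2+\varepsilon}$ estimate that gains a factor
$r^\delta$ over scaling on time intervals of length $r$. As a result, a bound
$\int_{t_0-r}^{t_0}\norm{f(s)}_{L^2}^2\dt\le Cr^{\gamma-\delta}$ implies the
same bound with exponent $\gamma$. Finitely many steps lead from the energy
exponent $0$ to $2/3$, which exceeds the critical exponent $1/2$.

The second difficulty is that $f$ is not Lipschitz continuous. For two
solutions we can only use the sign of $(f(s_2)-f(s_1))(s_2-s_1)$. We construct
a nonlocal inner product on tensor fields in which the singular terms
contribute exactly this expression. A change of metric is used for a similar
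purpose in oblique reflection problems \cite{LS}. To obtain a symmetric
operator, we move the gradient of the elastic energy from the pressure to the
force. This is a common device for diffuse interface models; see
Liu--Trautwein \cite{LT} for a viscoelastic case. The resulting stability
estimate gives uniqueness and, when applied to time translates, the bound
\eqref{eq:universal}.

\subsection{Outline}
Section \ref{sec:prelim} contains notation and basic facts on classical
solutions. Section \ref{sec:drift} provides gradient estimates for a
drift--diffusion equation. The Morrey estimate is proved in Section
\ref{sec:morrey}, and the stability estimate and its consequences in Section
\ref{sec:stability}. In Section \ref{sec:existence} we regularize the spring
law and complete the proofs of both theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We write $(\nabla\bu)_{ij}=\partial_ju_i$ and $D_t=\partial_t+\bu\cdot\nabla$,
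and we sum over repeated spatial indices. The norm of $L^q(\Omega)$ is
$\norm{\cdot}_q$. The norm and inner product of $L^2(\Omega)$ are
$\norm{\cdot}$ and $\inner{\cdot}{\cdot}$. We abbreviate $f(s(x,t))$ by $f$.
In both dimensions,
\begin{equation}\label{eq:sobolev}
\norm{v}_6\le C\norm{v}_{H^1},\qquad
\norm{v}_3^2\le C\norm{v}\norm{v}_{H^1},\qquad
\norm{v}_\infty^2\le C\norm{v}_{H^1}\norm{v}_{H^2}.
\end{equation}

Positive constants $c,C$ may depend on $d,\mu,\lambda,\kappa,b,\bF,m,C_f$, on
a lower bound for $f(0)$, and on an upper bound for
$\norm{f}_{C^1([0,b/2])}$. Further dependences will be indicated. The letter
$\tau$ always denotes a number in $(0,1]$, which suffices for both theorems.

For a function $H\ge0$ on an interval $J$ and $\gamma\in\mathbb{R}$, we set
\[
\mor{H}_{\gamma,J}\coloneqq\sup\Big\{r^{-\gamma}\int_IH\dt:\
I\subset J\text{ a compact interval},\ \abs{I}\le r\le1\Big\}.
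\]

Let $R_{ij}=\partial_i\partial_j\Delta^{-1}$, where $\Delta^{-1}$ annihilates
constants. These operators are bounded on $L^q$ for $1<q<\infty$. The Stokes
solution operator is $(\cS\bv)_i=-\Delta^{-1}(v_i-R_{ij}v_j)$. It is
symmetric and nonnegative, and it annihilates gradients. The operator
$\cR\coloneqq-\nabla\cS\Div$ is an orthogonal projection on square integrable
matrix fields, and its entries are polynomials in the $R_{ij}$. With
$\bU\coloneqq\cS\bF$, equation \eqref{eq:stokes} says
\begin{equation}\label{eq:u}
\bu=\bU+\mu\cS\Div(f\B),\qquad\nabla\bu=\nabla\bU-\mu\cR(f\B).
\end{equation}

\subsection{Classical Solutions}
A \textit{classical solution} is a smooth solution of \eqref{eq:model} on
$\Omega\times[0,T_*)$ with $\B$ positive definite and $s<b$. In particular
$\abs{\B}\le s<b$. Since $f\ge f(0)>0$, it follows from \eqref{eq:u} that
\begin{equation}\label{eq:G}
D_t\B-\kappa\Delta\B=\G,\qquad
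\norm{\G}_q+\norm{\nabla\bu}_q\le C(q)\norm{f}_q\quad(1<q<\infty),
\end{equation}
where $\G\coloneqq\nabla\bu\,\B+\B\nabla^\top\bu-(f\B-\I)/\lambda$.

\begin{lemma}\label{lem:local}
Let $\B_0$ be smooth and positive definite with $\tr\B_0<b$ everywhere. Then
there is a classical solution on a maximal interval $[0,T_*)$. If
$T_*<\infty$, the quantity $\norm{\B}_{H^2}+\norm{(b-s)^{-1}}_\infty$ is
unbounded on $[0,T_*)$. Whenever this quantity is at most $K$, and $k\ge2$,
\begin{equation}\label{eq:Hk}
\ddt\norm{\B}_{H^k}^2+\kappa\norm{\nabla\B}_{H^k}^2
\le C\big(k,K,\norm{f}_{C^k([0,b-1/K])}\big)\big(1+\norm{\B}_{H^k}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Extend $f$ smoothly to negative arguments. By \eqref{eq:u}, the system is the
semilinear heat equation $\partial_t\B-\kappa\Delta\B=\G-\bu\cdot\nabla\B$.
Its right-hand side is locally Lipschitz from
$\{\B\in H^k:\B=\B^\top,\ \max s<b\}$ to $H^{k-1}$. By the usual product and
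composition estimates, its $H^{k-1}$ norm is at most $C(1+\norm{\B}_{H^k})$,
with $C$ as in \eqref{eq:Hk}. This gives local existence, smoothness,
\eqref{eq:Hk} and the continuation criterion.

It remains to check positivity. As long as $\B$ is positive definite, put
$y=-\ln\det\B$ and multiply \eqref{eq:B} by $-\B^{-1}$, as in \cite{HL}. The
stretching terms vanish because $\Div\bu=0$. Since $-\ln\det$ is convex and
$\tr\B^{-1}\ge de^{y/d}$,
\begin{equation}\label{eq:logdet}
D_ty-\kappa\Delta y\le\tfrac d\lambda\big(f-e^{y/d}\big).
\end{equation}
By the maximum principle, $\det\B$ cannot reach zero before $T_*$.
\end{proof}

\subsection{The Trace Equation}
Fix a smooth function $\zeta\ge0$ on $[0,b]$ that vanishes on $[b/2,b]$ and
satisfies $a(s)\coloneqq s/\lambda+\zeta(s)\ge a_0\coloneqq b/(4\lambda)$. By
\eqref{eq:u}, the trace of \eqref{eq:B} is
\begin{equation}\label{eq:trace}
D_ts-\kappa\Delta s+\cT f=h,\qquad
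\cT\varphi\coloneqq a(s)\varphi+2\mu\,\B:\cR(\varphi\B),
\end{equation}
where $h=d/\lambda+2\B:\nabla\bU+\zeta(s)f$ satisfies $\abs h\le C$. The
operator $\cT=\cT(t)$ is symmetric on $L^2$, and
$a_0\le\cT\le a_1\coloneqq\max a+2\mu b^2$.

\begin{lemma}\label{lem:accretive}
There is $\varepsilon\in(0,1]$, independent of the solution, such that for
$p=2+\varepsilon$
\[
\inner{\cT\varphi}{\varphi^{p-1}}\ge\tfrac{a_0}2\norm{\varphi}_p^p
\qquad\text{for all }0\le\varphi\in L^p .
\]
\end{lemma}

\begin{proof}
The norm of $\Id-\cT/a_1$ is at most $1-a_0/a_1$ on $L^2$ and at most $C$ on
$L^4$. By the Riesz--Thorin theorem, it is at most $1-a_0/(2a_1)$ on $L^p$
if $p>2$ is close to $2$. Now apply H\"older's inequality.
\end{proof}

From here on we fix $\varepsilon$, $p=2+\varepsilon$, $p'=p/(p-1)$ and
\[
\delta\coloneqq\varepsilon/(m+1).
\]

\subsection{Commutators}
We call an operator \textit{elementary} if it is a finite linear combination
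of compositions of the $R_{ij}$ and of multiplications by smooth functions of
$\B$. Polynomials in $\cT$ are elementary. Elementary operators are bounded
on $L^q$, $1<q<\infty$, uniformly over all classical solutions.

\begin{lemma}\label{lem:comm}
Let $P$ be an elementary operator associated with a classical solution. For
smooth $\varphi=\varphi(x,t)$,
\begin{align}
\norm{[\partial_j,P]\varphi}&\le C\norm{\nabla\B}_4\norm{\varphi}_4,
\label{eq:comm1}\\
\abs{\inner{[D_t,P]\varphi}{\varphi}}
&\le C\big(\norm{f}+\norm{\nabla\B}_4^2\big)\norm{\varphi}_4^2
+C\norm{\nabla\B}_4\norm{\varphi}_4\norm{\nabla\varphi}.\label{eq:comm2}
\end{align}
The constant depends on the expression defining $P$, but not on the solution.
\end{lemma}

\begin{proof}
The Leibniz rule and H\"older's inequality give \eqref{eq:comm1}. Likewise,
$\inner{[D_t,P]\varphi}{\varphi}$ is a linear combination of terms
$\inner{[D_t,K]\psi_1}{\psi_2}$, where $K$ is a single factor and
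$\psi_1,\psi_2$ are images of $\varphi$ under elementary operators. We have
\[
\norm{\psi_i}_4\le C\norm{\varphi}_4,\qquad
\norm{\nabla\psi_i}\le C\norm{\nabla\varphi}
+C\norm{\nabla\B}_4\norm{\varphi}_4 .
\]
If $K$ is multiplication by $\omega(\B)$, the term is
$\int_\Omega\omega'(\B):(\kappa\Delta\B+\G)\,\psi_1\psi_2\dx$. One integration
by parts in the part containing $\Delta\B$ gives the required bound.

For $K=R_{ij}$ we need a special case of Calder\'on's commutator estimate
\cite{Calderon}, which can be checked directly. With
$\chi_i=\Delta^{-1}\psi_i$, the term equals
\[
\int_\Omega u_l\big(\partial_l\partial_i\partial_j\chi_1\,\Delta\chi_2
-\partial_l\Delta\chi_1\,\partial_i\partial_j\chi_2\big)\dx .
\]
We use the identity
\[
\int_\Omega u_l(\partial_i\alpha\,\partial_k\beta
-\partial_k\alpha\,\partial_i\beta)\dx
=-\int_\Omega\alpha(\partial_iu_l\,\partial_k\beta
-\partial_ku_l\,\partial_i\beta)\dx
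\]
with $(\alpha,\beta)=(\partial_l\partial_j\chi_1,\partial_k\chi_2)$, and then
with $i$ replaced by $j$ and
$(\alpha,\beta)=(\partial_l\partial_k\chi_1,\partial_i\chi_2)$. The two
left-hand sides add up to our term. It is therefore bounded by
$C\norm{\nabla\bu}\norm{\nabla^2\chi_1}_4\norm{\nabla^2\chi_2}_4
\le C\norm f\norm\varphi_4^2$.
\end{proof}

\section{Drift--Diffusion Equation with Bounded Solutions}\label{sec:drift}

The following estimate will be applied to $\B$, to $s$, and to a comparison
function that evolves backward in time. For $L\ge1$ and $y\ge0$, let
\[
\phi_L(y)\coloneqq y^{\varepsilon-2}(y-L)^3\ \text{ if }y>L,\qquad
\phi_L(y)\coloneqq0\ \text{ if }y\le L .
\]

\begin{lemma}\label{lem:gradient}
Let $0<\gamma<1$, $k>0$, and $J=[t_1,t_2]$ with $\abs J\le1$. Let $\theta$
(with values in a Euclidean space), $\bv$ and $g$ be smooth on
$\Omega\times J$, and suppose that
\[
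\partial_t\theta+\bv\cdot\nabla\theta-k\Delta\theta=g,\qquad\Div\bv=0,\qquad
\abs\theta\le b,\qquad
\mor{\norm g_p^p+\norm{\nabla\bv}_p^p}_{\gamma-\varepsilon,J}\le K.
\]
Put $X_L(t)=\int_\Omega\phi_L(\abs{\nabla\theta(t)}^2)\dx$. The following
hold with constants that also depend on $\gamma,k,K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X_L(t)\le C(\tau)L^{\varepsilon-\gamma}$ for all $L\ge1$ and all
$t\in J$ with $t\ge t_1+\tau$.
\item If $X_L(t_1)\le KL^{\varepsilon-\gamma}$ for all $L\ge1$, then
\[
\mor{\norm{\nabla\theta}_4^4}_{\gamma,J}\le C,\qquad
\big|\{\abs{\nabla\theta(t)}^2>L\}\big|\le CL^{-1-\gamma}
\quad(t\in J,\ L\ge1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=\abs{\nabla\theta}^2$, $\xi=(1-L/y)_+$ and $\phi=\phi_L(y)$. Then
$\phi=y^{1+\varepsilon}\xi^3$ and
\begin{align*}
\phi'&=y^\varepsilon\xi^2\big[(1+\varepsilon)\xi+3(1-\xi)\big],\\
\phi''&=y^{\varepsilon-1}\xi\big[\varepsilon(1+\varepsilon)\xi^2
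+6\varepsilon\xi(1-\xi)+6(1-\xi)^2\big].
\end{align*}
Both brackets lie between positive constants. Set
$D=\int_\Omega(\phi'\abs{\nabla^2\theta}^2+\phi''\abs{\nabla y}^2)\dx$. On
$\{y>L\}$ we have $\phi^2/\phi'+y(\phi')^2/\phi''\le Cy\phi$. Since $\theta$
is bounded,
\[
\int_\Omega y\phi\dx=-\int_\Omega\theta\cdot\big(\phi\Delta\theta
+\phi'\partial_jy\,\partial_j\theta\big)\dx
\le CD^{1/2}\Big(\int_\Omega y\phi\dx\Big)^{1/2}.
\]
Hence $\int_\Omega y\phi\dx\le CD$.

Apply $\partial_j$ to the equation, test with $2\phi'\partial_j\theta$, and
integrate by parts in the terms with $\Delta\theta$ and $g$. Young's
inequality gives
\[
X_L'+\frac k2D\le C\int_\Omega\big(\abs g^2y^\varepsilon\xi
+\abs{\nabla\bv}\,y^{1+\varepsilon}\xi^2\big)\dx .
\]
As $\varepsilon\le1$, both $(y^\varepsilon\xi)^{p/\varepsilon}$ and
$(y^{1+\varepsilon}\xi^2)^{p'}$ are at most $y^p\xi^3=y\phi$. A further use of
Young's inequality yields
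\begin{equation}\label{eq:XL}
X_L'+c\int_\Omega y\phi_L(y)\dx\le CH,\qquad
H\coloneqq\norm g_p^p+\norm{\nabla\bv}_p^p .
\end{equation}
We have $y\phi_L\ge L\phi_L$. Splitting the time integral into pieces of
length at most $1/L$, we obtain for $t'\le t$ in $J$
\begin{equation}\label{eq:XL2}
X_L(t)\le e^{-cL(t-t')}X_L(t')
+C\int_{t'}^te^{-cL(t-\sigma)}H(\sigma)\,\mathrm{d}\sigma
\le e^{-cL(t-t')}X_L(t')+CL^{\varepsilon-\gamma}.
\end{equation}

For (i), note that $y\phi_1\ge\phi_1^{p'}$. By Jensen's inequality,
$X_1'+cX_1^{p'}\le CH$. Since $\int_JH\dt\le K$ and $p'>1$, this implies
$X_1(t_1+\tau/2)\le C(\tau)$. Now use $X_L\le X_1$ and \eqref{eq:XL2} with
$t'=t_1+\tau/2$.

For (ii), \eqref{eq:XL2} gives $X_L\le CL^{\varepsilon-\gamma}$ on $J$. As
$\phi_L(y)\ge y^{1+\varepsilon}/8$ for $y\ge2L$, the bound on the level sets
follows. It implies $\int_{\{y\le2L\}}y^2\dx\le CL^{1-\gamma}$. Let
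$I\subset J$ with $\abs I\le r\le1$, and choose $L=1/r$. Integrating
\eqref{eq:XL} over $I$, we conclude that
\[
\int_I\int_\Omega y^2\dx\dt\le CrL^{1-\gamma}
+8L^{-\varepsilon}\int_I\int_\Omega y\phi_L(y)\dx\dt\le Cr^\gamma .\qedhere
\]
\end{proof}

\section{Morrey Estimate in Time}\label{sec:morrey}

Throughout this section $(\bu,\B)$ is a classical solution and
$J_\tau=[\tau,T_*)$. We denote by $\mathrm{M}(\gamma)$ the following
statement:
\begin{center}
\textit{for every $\tau$ there is $C(\tau)$ such that all classical solutions
satisfy $\mor{\norm f^2}_{\gamma,J_\tau}\le C(\tau)$.}
\end{center}

\begin{proposition}\label{prop:morrey}
The statement $\mathrm{M}(2/3)$ holds. Moreover,
$\norm{\nabla\B(t)}_3\le C(\tau)$ for $t\in J_\tau$.
\end{proposition}

The starting point is the energy estimate. Testing \eqref{eq:trace} with $f$
gives
\[
\ddt\int_\Omega\Phi(s)\dx+a_0\norm f^2\le C\norm f,\qquad
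0\le\Phi(s)\le bf .
\]
Given $[t_1,t_2]\subset J_\tau$ of length at most one, multiply by $\chi^2$,
where $\chi(t)=\min\{1,(t-t_1+\tau)/\tau\}$, and integrate over
$[t_1-\tau,t_2]$. Young's inequality then proves $\mathrm{M}(0)$, and hence
$\mathrm{M}(\gamma)$ for all $\gamma\le0$.

\subsection{Higher Integrability}

\begin{lemma}\label{lem:higher}
Let $0<\gamma<1$ and assume $\mathrm{M}(\gamma-\delta)$. Then
\begin{equation}\label{eq:higher1}
\mor{\norm f_p^p}_{\gamma-\varepsilon,J_\tau}
+\mor{\norm{\nabla\B}_4^4}_{\gamma,J_\tau}\le C(\tau),
\end{equation}
and for $t\in J_\tau$ and $L\ge1$,
\begin{equation}\label{eq:higher2}
\int_\Omega\phi_L(\abs{\nabla s(t)}^2)\dx\le C(\tau)L^{\varepsilon-\gamma},
\qquad\big|\{\abs{\nabla\B(t)}^2>L\}\big|\le C(\tau)L^{-1-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_0\in J_\tau$ and $0<r\le\tau/4$. Put $\Lambda=r^{-m/(m+1)}\ge1$ and
\[
f_\flat=\min\{f,\Lambda\},\qquad f_\sharp=(f-\Lambda)_+,\qquad
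\Psi(s)=\int_0^s(f(\sigma)-\Lambda)_+^{p-1}\,\mathrm{d}\sigma .
\]
Where $f>\Lambda$, we have $f_\flat=\Lambda$, and \ref{H2} gives
$b-s\le C\Lambda^{-1/m}=Cr\Lambda$. The integrand defining $\Psi$ is thus
nondecreasing and supported in an interval of length $Cr\Lambda$. Consequently
\begin{equation}\label{eq:stored}
0\le\Psi(s)\le Cr\,f_\flat\,f_\sharp^{p-1}.
\end{equation}
Test \eqref{eq:trace} with $f_\sharp^{p-1}$. The function $\Psi$ is convex,
$\cT$ is bounded on $L^p$, and $\abs h\le Cf_\flat$. By Lemma
\ref{lem:accretive},
\[
\ddt\int_\Omega\Psi(s)\dx+\frac{a_0}2\norm{f_\sharp}_p^p
\le C\norm{f_\flat}_p\norm{f_\sharp}_p^{p-1}.
\]
Multiply by $\chi^p$, where $\chi(t)=\min\{1,(t-t_0+2r)/r\}$. The factor $r$
in \eqref{eq:stored} compensates for $\chi'$, so that
\[
\int_{t_0-2r}^{t_0}\big(\chi\norm{f_\sharp}_p\big)^p\dt\le
C\int_{t_0-2r}^{t_0}\norm{f_\flat}_p\big(\chi\norm{f_\sharp}_p\big)^{p-1}\dt .
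\]
Since $f_\flat^p\le\Lambda^\varepsilon f^2=r^{\delta-\varepsilon}f^2$,
H\"older's inequality and $\mathrm{M}(\gamma-\delta)$ on $J_{\tau/2}$ give
\[
\int_{t_0-r}^{t_0}\norm f_p^p\dt
\le Cr^{\delta-\varepsilon}\int_{t_0-2r}^{t_0}\norm f^2\dt
\le C(\tau)r^{\gamma-\varepsilon}.
\]
The case $\tau/4<r\le1$ follows by covering. This proves the first bound in
\eqref{eq:higher1}, for every $\tau$.

By \eqref{eq:G}, Lemma \ref{lem:gradient} now applies to $\theta=\B$ and to
$\theta=s$. We use part (i) on the intervals $[t-\tau/2,t]$ with
$t\in J_\tau$, and then part (ii) on subintervals of $J_\tau$. This gives the
remaining assertions.
\end{proof}

\subsection{Improvement of the Exponent}

\begin{lemma}\label{lem:improve}
If $0<\gamma\le2/3$, then $\mathrm{M}(\gamma-\delta)$ implies
$\mathrm{M}(\gamma)$.
\end{lemma}

\begin{proof}
Fix $t_0\in J_\tau$ and $r_0=\tau/4$. We work on $[t_0-r_0,t_0]$ and write
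$r=t_0-t$. Let $\eta\in(0,1)$ be a small number, to be chosen at the end. In
this proof, constants denoted by $C_0$ are independent of $\eta$ and $\tau$.
Constants denoted by $C$, and those implicit in $O(\cdot)$, may depend on
$\eta$, $\tau$ and $\gamma$. Neither kind depends on $t_0$ or on the solution.

\smallskip
\noindent\textit{\underline{Step 1: A backward comparison function.}}
Let $z$ solve the backward parabolic problem
\[
D_tz+\eta\Delta z=0\quad\text{for }t<t_0,\qquad z(t_0)=s(t_0),
\]
and put $w=s-z$. By the maximum principle, $0\le z<b$, so $\abs w\le b$. In
view of Lemma \ref{lem:higher}, we may apply Lemma \ref{lem:gradient}(ii) to
$z$ with time reversed. Thus
\begin{equation}\label{eq:L4}
\int_{t_0-r}^{t_0}\big(\norm{\nabla\B}_4^4+\norm{\nabla z}_4^4\big)\dt
\le Cr^\gamma .
\end{equation}
Test $D_tw=\tr\G+\kappa\Delta s+\eta\Delta z$ with $w^3$. Since $3p'\ge4$ and
$w$ is bounded,
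\[
\Big|\ddt\norm w_4^4\Big|\le C\norm f_p\norm w_4^{4/p'}
+C\norm w_4^2\big(\norm{\nabla s}_4^2+\norm{\nabla z}_4^2\big).
\]
We integrate from $t_0$, where $w=0$, and use Young's and H\"older's
inequalities. By \eqref{eq:higher1} and \eqref{eq:L4},
\[
\sup_{[t_0-r,t_0]}\norm w_4^4\le Cr^{p-1}\int_{t_0-r}^{t_0}\norm f_p^p\dt
+Cr\int_{t_0-r}^{t_0}\big(\norm{\nabla s}_4^4+\norm{\nabla z}_4^4\big)\dt
\le Cr^{1+\gamma}.
\]
As $\gamma>0$, it follows that
\begin{equation}\label{eq:error}
\mathfrak e\coloneqq1+\norm{\nabla\B}_4^2+\norm{\nabla z}_4^2
+\frac{\norm w_4^2}r\qquad\text{satisfies}\qquad
\int_{t_0-r}^{t_0}\mathfrak e^2\dt\le Cr^\gamma .
\end{equation}

\smallskip
\noindent\textit{\underline{Step 2: An approximate metric.}}
Choose an integer $n\ge1$ with $(1-a_0/a_1)^n\le\eta$, and let
\[
P=\frac1{a_1}\sum_{j=0}^{n-1}\Big(\Id-\frac{\cT}{a_1}\Big)^j,\qquad
\abs\varphi_P^2=\inner{P\varphi}\varphi .
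\]
The operator $P$ is elementary and symmetric, with $a_1^{-1}\le P\le a_0^{-1}$
and $\norm{\Id-P\cT}_{L^2\to L^2}\le\eta$. It acts componentwise on vectors.

Write $\dot s=D_ts$. Testing \eqref{eq:trace} with $f$ and using
$\inner f{\Delta s}\le0$, we get $a_0\norm f\le\norm h+\norm{\dot s}$.
Equation \eqref{eq:trace} then bounds $\Delta s$ as well. We define
\[
N\coloneqq\abs{\dot s}_P+C_1\mathfrak e,\qquad
A(r)\coloneqq\int_{t_0-r}^{t_0}N^2\dt ,
\]
where $C_1\ge1/\eta$. Applying $P$ to \eqref{eq:trace}, we obtain
\begin{equation}\label{eq:gradflow}
\norm f+\norm{\Delta s}\le C_0N,\qquad
f-\kappa P\Delta s=-P\dot s+\rho,\qquad\norm\rho\le C_0\eta N,
\end{equation}
with $\rho=Ph+(\Id-P\cT)f$. The constants $C$ in Steps 3 and 4 do not depend
on $C_1$. We fix $C_1$ so large that $C\mathfrak e\le\eta N$ for each of them.

\smallskip
\noindent\textit{\underline{Step 3: Evolution of a convex functional.}}
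For functions $\varphi$ with values in $[0,b)$, consider
\[
\cH_t(\varphi)=\int_\Omega\Phi(\varphi)\dx
+\frac\kappa2\abs{\nabla\varphi}_{P(t)}^2 .
\]
Since $\Div\bu=0$, every smooth $\psi$ satisfies
\begin{equation}\label{eq:ddtP}
\ddt\abs\psi_P^2=2\inner{P\psi}{D_t\psi}+\inner{[D_t,P]\psi}\psi .
\end{equation}
Let $\varphi\in\{s,z\}$. We use \eqref{eq:ddtP} for $\psi=\partial_j\varphi$,
together with
\[
\inner{P\partial_j\varphi}{D_t\partial_j\varphi}
=-\inner{P\Delta\varphi}{D_t\varphi}
-\inner{[\partial_j,P]\partial_j\varphi}{D_t\varphi}
-\inner{P\partial_j\varphi}{\partial_j\bu\cdot\nabla\varphi}.
\]
The last term is bounded by $C\norm{\nabla\bu}\norm{\nabla\varphi}_4^2$. By
Lemma \ref{lem:comm},
\[
\ddt\cH_t(\varphi)=\inner{f(\varphi)-\kappa P\Delta\varphi}{D_t\varphi}
+O\big(\mathfrak e(N+\norm{\Delta\varphi}+\norm{D_t\varphi})\big).
\]
For $\varphi=s$, it follows from \eqref{eq:gradflow} that
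\begin{equation}\label{eq:Hs}
\ddt\cH_t(s)\le-\abs{\dot s}_P^2+C_0\eta N^2 .
\end{equation}
For $\varphi=z$, we have $D_tz=-\eta\Delta z$ and
$\inner{f(z)}{\Delta z}\le0$. Therefore
\begin{equation}\label{eq:Hz}
\ddt\cH_t(z)\ge\kappa\eta\abs{\Delta z}_P^2-C\mathfrak e(N+\norm{\Delta z})
\ge-C\mathfrak eN\ge-\eta N^2 .
\end{equation}
At a fixed time, the convexity of $\cH_t$, \eqref{eq:comm1} and
\eqref{eq:gradflow} give
\begin{equation}\label{eq:convex}
\begin{aligned}
\cH_t(s)-\cH_t(z)&\le\inner fw+\kappa\inner{P\partial_js}{\partial_jw}\\
&\le\inner{f-\kappa P\Delta s}w+C\mathfrak e\norm w
\le(1+C_0\eta)N\abs w_P .
\end{aligned}
\end{equation}

\smallskip
\noindent\textit{\underline{Step 4: Distance to the comparison function.}}
We have $D_tw=\dot s+\eta\Delta s-\eta\Delta w$. From \eqref{eq:ddtP}, Lemma
\ref{lem:comm} and \eqref{eq:gradflow},
\begin{align*}
-\frac12\ddt\abs w_P^2&\le(1+C_0\eta)N\abs w_P-\eta\abs{\nabla w}_P^2
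+CN\norm w_4^2+C\mathfrak e^{1/2}\norm w_4\norm{\nabla w}\\
&\le(1+C_0\eta)N\abs w_P+CN\norm w_4^2
\le(1+C_0\eta)N\abs w_P+\eta rN^2 .
\end{align*}
In the last step we used $\norm w_4^2\le r\mathfrak e$. Fix $r$. For
$t'\in[t_0-r,t_0]$, integration gives
\[
\abs{w(t')}_P^2\le2\eta rA(r)+2(1+C_0\eta)\int_{t'}^{t_0}N\abs w_P\dt .
\]
The square root of the right-hand side has $t'$-derivative at least
$-(1+C_0\eta)N$. Hence
\begin{equation}\label{eq:distance}
\abs{w(t_0-r)}_P\le\big(2\eta rA(r)\big)^{1/2}
+(1+C_0\eta)\int_{t_0-r}^{t_0}N\dt
\le(1+C_0\sqrt\eta)\big(rA(r)\big)^{1/2}.
\end{equation}

\smallskip
\noindent\textit{\underline{Step 5: The differential inequality.}}
From now on $C$ may also depend on $C_1$. We have
$\abs{\dot s}_P^2\ge(1-\eta)N^2-C\mathfrak e^2$. Integrate \eqref{eq:Hs} and
\eqref{eq:Hz} over $[t,t_0]$, and use $s(t_0)=z(t_0)$ and \eqref{eq:error}.
Together with \eqref{eq:convex}, \eqref{eq:distance} and $A'(r)=N(t)^2$, this
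yields
\[
(1-C_0\eta)A-Cr^\gamma\le\cH_t(s)-\cH_t(z)
\le(1+C_0\sqrt\eta)(rAA')^{1/2}
\le\tfrac12A+\tfrac12(1+C_0\sqrt\eta)^2rA' .
\]
We now choose $\eta$, in terms of $C_0$ only, so small that
$A\le\frac43rA'+Cr^\gamma$. This means $(r^{-3/4}A)'\ge-Cr^{\gamma-7/4}$.
Since $\gamma<3/4$, integration over $[r,r_0]$ gives
\begin{equation}\label{eq:Adecay}
A(r)\le(r/r_0)^{3/4}A(r_0)+Cr^\gamma .
\end{equation}

It remains to bound $A(r_0)$. Testing $\dot s=\kappa\Delta s+\tr\G$ with
$-\Delta s$, we get
\[
\ddt\norm{\nabla s}^2+\kappa\norm{\Delta s}^2
\le C\big(\norm f^2+\norm{\nabla s}_4^4\big).
\]
By \eqref{eq:higher2}, $\norm{\nabla s(t_0-r_0)}\le C$. So $\mathrm{M}(0)$ and
\eqref{eq:L4} bound $\Delta s$, and hence $\dot s$, in
$L^2(t_0-r_0,t_0;L^2)$. Thus $A(r_0)\le C$. As $\norm f\le C_0N$, inequality
\eqref{eq:Adecay} proves $\mathrm{M}(\gamma)$ for $r\le r_0$. The range
$r_0<r\le1$ is covered by $\mathrm{M}(0)$.
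\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:morrey}]
Let $j$ be the least integer with $2/3-j\delta\le0$. Then
$\mathrm{M}(2/3-j\delta)$ holds, and $j$ applications of Lemma
\ref{lem:improve} give $\mathrm{M}(2/3)$. By \eqref{eq:higher2} with
$\gamma=2/3$, the gradient $\nabla\B(t)$ is bounded in weak $L^{10/3}$, and
hence in $L^3$.
\end{proof}

\section{Stability and Stronger Uniform Estimate}\label{sec:stability}

For a strong solution we set
\[
Y(t)\coloneqq1+\norm{\B(t)}_{H^2}^2+\norm{\partial_t\B(t)}^2
+\norm{f(s(t))}^2 .
\]

\subsection{Reformulation with a Modified Pressure}
For a symmetric matrix field $\B$, define
\[
\cL_\B\bv=\nabla\bv\,\B+\B\nabla^\top\bv-\bv\cdot\nabla\B .
\]
Its adjoint, acting on symmetric matrix fields, is
$\cL_\B^*\X=-2\Div(\X\B)-(\X:\partial_k\B)_{k=1}^d$. For a strong solution we
have $f\nabla s=\nabla\Phi(s)$. This follows from the chain rule for
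$\min\{s,b-1/n\}$ and dominated convergence. The term $f\nabla s$ can
therefore be absorbed in the pressure, and \eqref{eq:u} becomes
\[
\bu=\bU-\tfrac\mu2\cS\cL_\B^*(f\I).
\]
We introduce the smooth functions
\[
\mathbb{A}(\B)=\frac\B\lambda+\frac{\zeta(s)}d\I,\qquad
\mathbb{C}(\B)=\Big(\frac1\lambda+\frac{\zeta(s)f(s)}d\Big)\I,
\]
and the operators
\[
\cG_\B=\cL_\B\cS\cL_\B^*,\qquad
\cQ_\B\varphi=\tfrac\mu2\cG_\B(\varphi\I)+\varphi\mathbb{A}(\B),\qquad
\cV_\B\varphi=\tr\cQ_\B\varphi .
\]
Then \eqref{eq:B} takes the form
\begin{equation}\label{eq:Qform}
\partial_t\B-\kappa\Delta\B+\cQ_\B f=\cL_\B\bU+\mathbb{C}(\B).
\end{equation}
The operator $\cG_\B$ is symmetric and nonnegative, and
$\tr\mathbb{A}(\B)=a(s)$. Hence $\cV_\B$ is symmetric and $\cV_\B\ge a_0$.

\subsection{Stability Estimate}

\begin{proposition}\label{prop:stability}
Let $(\bu_i,\B_i)$, $i=1,2$, be strong solutions on $J=[t_1,t_2]$ whose forces
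$\bF_i$ are time translates of $\bF$, and let $\bU_i=\cS\bF_i$. Suppose that
$\norm{\nabla\B_1}_3\le K$ and $Y_1,Y_2\le\bar Y$ a.e.~on $J$. Then
$\E=\B_2-\B_1$ satisfies
\[
\norm{\E(t)}^2\le Ce^{C\bar Y^2(t-t_1)}\Big(\norm{\E(t_1)}^2
+\int_{t_1}^t\norm{\bU_2-\bU_1}_{H^1}^2\dt'\Big),\qquad t\in J,
\]
where $C$ depends on $K$ but not on $\bar Y$.
\end{proposition}

\begin{proof}
All constants in this proof may depend on $K$ and are independent of
$\bar Y$. We write $\B=\B_1$, omit the index $\B$ on $\cG,\cQ,\cV$, and put
$\cZ=\cS\cL_\B^*$. For $\X\in H^1$ let
\[
\norm\X_*=\norm{\nabla\X}+\bar Y\norm\X,\qquad
\norm\X_\circ=\big(\bar Y\norm\X\,\norm\X_*\big)^{1/2}\le\norm\X_* .
\]
Since $\abs\B\le b$ and $\norm{\nabla\B}_3\le K$, both $\cL_\B$ and $\cL_\B^*$
are bounded from $H^1$ to $L^2$. Thus $\cZ$ is bounded from $L^2$ to $H^1$ and
from $H^1$ to $H^2$. By \eqref{eq:sobolev},
\begin{equation}\label{eq:circ}
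\bar Y^{1/2}\big(\norm\X_3+\norm{\nabla\cZ\X}_3+\norm{\cZ\X}_\infty\big)
\le C\norm\X_\circ .
\end{equation}

\smallskip
\noindent\textit{\underline{Step 1: An algebra of operators.}}
Consider families $\cK(t)$, $t\in J$, of operators between $L^2$ spaces of
scalar or symmetric matrix fields. We call a family \textit{admissible} if
$\cK$ and $\cK^*$ preserve $H^1$ and
\begin{align}
&\norm{\cK\X}\le C\norm\X,\qquad
\norm{[\partial_j,\cK]\X}\le C\norm\X_\circ,\qquad
\norm{[\partial_j,\cK^*]\X'}\le C\norm{\X'}_\circ,\label{eq:adm1}\\
&\abs{\inner{(\cK(t)-\cK(t'))\X}{\X'}}\le C\abs{t-t'}
\big(\norm\X_\circ\norm{\X'}_*+\norm\X_*\norm{\X'}_\circ\big).
\label{eq:adm2}
\end{align}
By \eqref{eq:adm1}, $\norm{\cK\X}_*\le C\norm\X_*$ and
$\norm{\cK\X}_\circ\le C\norm\X_\circ$. It follows that sums, products and
adjoints of admissible families are admissible.

Put $\mathbb{H}=\B(t)-\B(t')$. We have
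$\norm{\mathbb{H}}\le\bar Y^{1/2}\abs{t-t'}$ and
$\norm{\nabla\B}_6+\norm{\nabla^2\B}\le C\bar Y^{1/2}$. By \eqref{eq:circ},
multiplication by a smooth function of $\B$ is admissible.

Next we show that $\cG$ is admissible. It is bounded on $L^2$, and
$[\partial_j,\cG]=\cL_{\partial_j\B}\cZ+\cL_\B\cS\cL_{\partial_j\B}^*$. Now
\eqref{eq:adm1} follows from \eqref{eq:circ} and
\begin{align*}
\norm{\cL_{\partial_j\B}\cZ\X}&\le C\norm{\nabla\B}_6\norm{\nabla\cZ\X}_3
+C\norm{\nabla^2\B}\norm{\cZ\X}_\infty,\\
\norm{\cL^*_{\partial_j\B}\X}_{H^{-1}}
&\le C\big(\norm{\nabla\B}_6+\norm{\nabla^2\B}\big)\norm\X_3 .
\end{align*}
For \eqref{eq:adm2} we write
\[
\inner{(\cG(t)-\cG(t'))\X}{\X'}=\inner{\cL_{\mathbb{H}}\cZ(t)\X}{\X'}
+\inner\X{\cL_{\mathbb{H}}\cZ(t')\X'} .
\]
If $\Div\bv=0$, an integration by parts in the transport term gives
\[
\abs{\inner{\cL_{\mathbb{H}}\bv}\X}\le C\norm{\mathbb{H}}
\big(\norm{\nabla\bv}_3\norm\X_6+\norm\bv_\infty\norm{\nabla\X}\big),
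\]
and \eqref{eq:circ} applies again. So $\cG$, $\cQ$ and $\cV$ are admissible.

Finally, $\cV^{-1}$ is admissible. Its norm on $L^2$ is at most $1/a_0$. For
$0\le\vartheta\le1$, let $\cV_\vartheta=(1-\vartheta)a_0+\vartheta\cV\ge a_0$.
For $\psi\in H^1$,
\[
a_0\norm{\partial_j\psi}\le\norm{\cV_\vartheta\partial_j\psi}
\le\norm{\partial_j\cV_\vartheta\psi}+C\norm\psi_\circ .
\]
With Young's inequality and $a_0\norm\psi\le\norm{\cV_\vartheta\psi}$, this
gives $\norm\psi_*\le C\norm{\cV_\vartheta\psi}_*$. By the method of
continuity, $\cV$ is invertible on $H^1$, and $\cV^{-1}$ is bounded for both
$\norm\cdot_*$ and $\norm\cdot_\circ$. The remaining properties follow from
\[
[\partial_j,\cV^{-1}]=-\cV^{-1}[\partial_j,\cV]\cV^{-1},\qquad
\cV(t)^{-1}-\cV(t')^{-1}=-\cV(t)^{-1}\big(\cV(t)-\cV(t')\big)\cV(t')^{-1}.
\]

\smallskip
\noindent\textit{\underline{Step 2: The inner product.}}
Define
\[
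\Pi\X=\X-\cQ\cV^{-1}\tr\X,\qquad
\cM\X=(\cV^{-1}\tr\X)\I+\Pi^*\Pi\X .
\]
The family $\cM$ is symmetric and admissible. Moreover,
\[
\norm\X^2\le C\big(\norm{\Pi\X}^2+\norm{\tr\X}^2\big)\le C\inner{\cM\X}\X .
\]
Since $\tr\cQ=\cV$, we have $\Pi\cQ=0$, and therefore
\begin{equation}\label{eq:MQ}
\cM\cQ\varphi=\varphi\I .
\end{equation}

\smallskip
\noindent\textit{\underline{Step 3: The difference of two solutions.}}
Let $f_i=f(s_i)$. By \eqref{eq:Qform},
\[
\partial_t\E-\kappa\Delta\E+\cQ(f_2-f_1)
=\mathbb{D}+\cL_\B(\bU_2-\bU_1),
\]
where
\[
\mathbb{D}=\cL_\E\bu_2-\tfrac\mu2\cL_\B\cS\cL_\E^*(f_2\I)
-f_2\big(\mathbb{A}(\B_2)-\mathbb{A}(\B_1)\big)
+\mathbb{C}(\B_2)-\mathbb{C}(\B_1).
\]
We have $\inner{\cL_\B\cS\cL_\E^*(f_2\I)}\X=\inner{f_2\I}{\cL_\E\cZ\X}$ and
$\norm{\bu_2}_{H^1}+\norm{f_2}\le C\bar Y^{1/2}$. H\"older's inequality and
\eqref{eq:circ} give
\[
\abs{\inner{\mathbb{D}}\X}\le C\bar Y^{1/2}\norm\E_{H^1}
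\big(\norm\X_3+\norm{\nabla\cZ\X}_3+\norm{\cZ\X}_\infty\big)
\le C\norm\E_*\norm\X_\circ .
\]
We test the equation for $\E$ with $\cM\E$. By \eqref{eq:MQ} and the
monotonicity of $f$,
\[
\inner{\cQ(f_2-f_1)}{\cM\E}=\inner{f_2-f_1}{s_2-s_1}\ge0 .
\]
By \eqref{eq:adm1},
$-\inner{\Delta\E}{\cM\E}\ge c\norm{\nabla\E}^2-C\norm\E_*\norm\E_\circ$.
The function $\E$ is Lipschitz in time with values in $L^2$ and continuous
with values in $H^1$. By \eqref{eq:adm2}, $\inner{\cM\E}\E$ is Lipschitz as
well, and for a.e.~$t$
\[
\ddt\inner{\cM\E}\E+c\norm{\nabla\E}^2
\le C\norm\E_*\norm\E_\circ+C\norm{\bU_2-\bU_1}_{H^1}\norm\E .
\]
Young's inequality gives
$C\norm\E_*\norm\E_\circ\le c\norm{\nabla\E}^2+C\bar Y^2\norm\E^2$. The claim
follows from Gronwall's lemma.
\end{proof}

\subsection{Stronger Uniform Estimate}

\begin{lemma}\label{lem:short}
For every $K$ there are $c_K,C_K>0$ with the following property. If a
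classical solution satisfies $\norm{\nabla\B(t_1)}_3\le K$, then
\[
Y(t)\le C_KY(t_1)\qquad\text{for all }t<T_*\text{ with }
0\le t-t_1\le c_KY(t_1)^{-2}.
\]
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{eq:boot}
\norm{\nabla\B}_3\le K+1,\qquad Y\le\bar Y\qquad\text{on }[t_1,t_2],
\end{equation}
where $t_2-t_1\le\bar Y^{-2}$. Test \eqref{eq:trace} with $f$. Since
$\inner{\bu\cdot\nabla s}f=0$, we get $\norm f\le C(1+\norm{\partial_t\B})$.
Next, \eqref{eq:G} and $\norm{\bu\cdot\nabla\B}\le C\norm f\norm{\nabla\B}_3$
bound $\Delta\B$. Thus $Y\le C(K)(1+\norm{\partial_t\B}^2)$.

Apply Proposition \ref{prop:stability} to $\B$ and $\B(\cdot+\sigma)$, divide
by $\sigma^2$, and let $\sigma\to0$. This bounds $\norm{\partial_t\B(t)}^2$ by
$C(K)Y(t_1)$. Hence $Y\le C_2Y(t_1)$ on $[t_1,t_2]$, with $C_2=C_2(K)\ge1$.
By interpolation,
\[
\norm{\nabla\B(t)-\nabla\B(t_1)}_3
\le C\norm{\B(t)-\B(t_1)}^{1/4}\norm{\B(t)-\B(t_1)}_{H^2}^{3/4}
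\le C(t-t_1)^{1/4}\bar Y^{1/2}.
\]
Take $\bar Y=2C_2Y(t_1)$. If $t_2-t_1\le c\bar Y^{-2}$ with $c$ small, both
inequalities in \eqref{eq:boot} are strict. A continuity argument completes
the proof.
\end{proof}

\begin{proposition}\label{prop:uniform}
Every classical solution satisfies $Y(t)\le C(\tau)$ and
$\B(t)\ge c(\tau)\I$ for $t\in[\tau,T_*)$.
\end{proposition}

\begin{proof}
Constants may depend on $\tau$. Let $t_0\in[\tau,T_*)$, $t_1=t_0-\tau/2$ and
$0<r\le\tau/8$. By Proposition \ref{prop:morrey}, $\norm{\nabla\B}_3\le C$ on
$[t_1,t_0]$. Thus $\mathbb{W}=\G-\bu\cdot\nabla\B$ satisfies
\[
\partial_t\B-\kappa\Delta\B=\mathbb{W},\qquad
\norm{\mathbb{W}}\le C\norm f,\qquad
\mor{\norm{\mathbb{W}}^2}_{2/3,[t_1,t_0]}\le C.
\]
Write $\B=\B'+\B''$, where $\B''$ solves this heat equation for
$t\ge t_0-2r$ with $\B''(t_0-2r)=0$. The standard energy estimate gives
$\int_{t_0-2r}^{t_0}\norm{\Delta\B''}^2\dt\le Cr^{2/3}$. For
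$t\in[t_0-r,t_0]$, Duhamel's formula and a dyadic decomposition give
\[
\norm{\Delta\B'(t)}\le C+C\int_{t_1}^{t_0-2r}
\frac{\norm{\mathbb{W}(t')}}{t_0-t'}\dt'
\le C+C\sum_{j\ge1}(2^jr)^{-1/6}\le Cr^{-1/6}.
\]
It follows that $\int_{t_0-r}^{t_0}Y\dt\le Cr^{2/3}$. So there is
$t_2\in[t_0-r,t_0]$ with $Y(t_2)\le Cr^{-1/3}$. Lemma \ref{lem:short},
started at $t_2$, covers a time interval of length at least $cr^{2/3}$. Fix
$r=r(\tau)$ so small that $cr^{2/3}\ge r$. Then $Y(t_0)\le C$.

For the lower bound, let $\psi$ solve $D_t\psi-\kappa\Delta\psi=df/\lambda$
with $\psi(t_1)=0$. We use Nash's estimate \cite{Nash}: for $0<t-t'\le1$, the
solution operator of $D_t-\kappa\Delta$ from time $t'$ to time $t$ maps $L^2$
to $L^\infty$ with norm at most $C(t-t')^{-d/4}$. The constant does not depend
on $\bu$, because a solenoidal drift drops out of the $L^1$ and $L^2$
estimates for the adjoint equation. Since $d<4$ and $\norm f\le C$, we get
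$0\le\psi\le C$ on $[t_1,t_0]$. By \eqref{eq:logdet}, $\tilde y=y-\psi$
satisfies
\[
D_t\tilde y-\kappa\Delta\tilde y\le-\tfrac d\lambda e^{\tilde y/d}.
\]
Comparison with the solution $-d\ln((t-t_1)/\lambda)$ gives
$\det\B(t_0)\ge c$. All eigenvalues of $\B$ are at most $b$, so
$\B(t_0)\ge c\I$.
\end{proof}

\section{Existence of Strong Solutions}\label{sec:existence}

\subsection{Regularized System}
We make the springs stiffer, so that classical solutions cannot reach $s=b$.
This rests on an observation that is familiar from thin film equations
\cite{BF}.

\begin{lemma}\label{lem:sep}
If $s\in H^2$, $s<b$ everywhere, and
$\norm s_{H^2}+\int_\Omega(b-s)^{-6}\dx\le K$, then $b-s\ge c(K)>0$.
\end{lemma}

\begin{proof}
Let $\ell=\min(b-s)$. The embedding $H^2\hookrightarrow C^{1/2}$ gives
\[
\int_{\abs x<1/2}\big(\ell+CK\abs x^{1/2}\big)^{-6}\dx\le K .
\]
Since $d\le3$, the integral tends to infinity as $\ell\to0$.
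\end{proof}

Let $\B_0$ be as in Theorem \ref{thm:main}, and let $\varrho_n\ge0$ be
standard mollifiers. For $n\ge2$, define
\[
f_n(s)=f(s)+\frac1{n^3(b-s)^3},\qquad
\B_0^n=\Big(1-\frac1n\Big)\varrho_n*\B_0+\frac b{2dn}\I .
\]
The functions $f_n$ satisfy \ref{H2} with the same $m$ and with
$C_f+b^{m-3}$ in place of $C_f$. They are bounded in $C^1([0,b/2])$, and
$f_n(0)\ge f(0)$. Hence all constants in Sections \ref{sec:morrey} and
\ref{sec:stability} are independent of $n$.

The data $\B_0^n$ are smooth and positive definite, converge to $\B_0$ in
$H^2$, and satisfy $\tr\B_0^n\le b-b/(2n)$. By Jensen's inequality,
\[
f_n(\tr\B_0^n)\le\varrho_n*f(\tr\B_0)+f(b/2)+8b^{-3}.
\]
Let $(\bu^n,\B^n)$ be the maximal classical solution for $f_n$ and $\B_0^n$.
By the last inequality and \eqref{eq:G}, $Y_n(0)$ is bounded in terms of
$\norm{\B_0}_{H^2}$ and $\norm{f(\tr\B_0)}$. Lemma \ref{lem:short} controls
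$Y_n$ on an initial interval whose length is independent of $n$, and
Proposition \ref{prop:uniform} controls it afterwards. Thus
\begin{equation}\label{eq:Yn}
Y_n(t)\le C\big(\norm{\B_0}_{H^2},\norm{f(\tr\B_0)}\big)
\end{equation}
on the whole interval of existence. In particular,
$\int_\Omega(b-s^n)^{-6}\dx\le Cn^6$. By Lemmas \ref{lem:sep} and
\ref{lem:local}, $(\bu^n,\B^n)$ exists for all times.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:limit}
By \eqref{eq:Yn} and the Arzel\`a--Ascoli theorem, there is a subsequence such
that, for every $T>0$,
\begin{alignat*}{2}
\B^n&\to\B&&\quad\text{in }C([0,T];H^1\cap C(\Omega)),\\
\B^n&\to\B&&\quad\text{weakly-$*$ in }
L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;L^2).
\end{alignat*}
The limit is positive semidefinite, and $s\le b$. With the convention
$f(b)=\infty$, we have $f_n(s^n)\to f(s)$ pointwise. Fatou's lemma bounds
$f(s(t))$ in $L^2$ for every $t$, so $s(t)<b$ a.e. Moreover,
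$f_n(s^n)\to f(s)$ weakly-$*$ in $L^\infty(0,T;L^2)$. By \eqref{eq:u},
$\bu^n\to\bu\coloneqq\bU+\mu\cS\Div(f(s)\B)$ weakly-$*$ in
$L^\infty(0,T;H^1)$.

Each product in \eqref{eq:B} has one weakly and one strongly convergent
factor. So $(\bu,\B)$ is a global strong solution with $\B(0)=\B_0$. The
bounds in \eqref{eq:Yn} and Proposition \ref{prop:uniform} pass to the limit,
which proves \eqref{eq:universal}. Uniqueness and the dependence on the
initial data follow from Proposition \ref{prop:stability}. \qed

\subsection{Proof of Theorem \ref{thm:smooth}}\label{sec:separation}
Since $f_n\ge f$ and $f_n'\ge f'$, each of the conditions (a)--(c) is
inherited by $f_n$ with the same $c_f$. We claim that the regularized
solutions satisfy
\begin{equation}\label{eq:six}
\int_\Omega(b-s^n(t))^{-6}\dx\le C(\tau,c_f),\qquad t\ge\tau,
\end{equation}
uniformly in $n$ and $\B_0$. We drop the index $n$ while proving this.

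In case (a), Proposition \ref{prop:uniform} gives
\[
c_f\norm{\nabla\ln(b-s)}^2\le\int_\Omega f'(s)\abs{\nabla s}^2\dx
=-\inner f{\Delta s}\le C(\tau).
\]
Integrating the lower bound for $f'$ shows that $(b-s)^{-1}\le C(1+f)$. So
$\ln(b-s)$ is bounded in $H^1$. In two dimensions, Trudinger's inequality
bounds $\int_\Omega e^{6\abs v}\dx$ on bounded subsets of $H^1$, and
\eqref{eq:six} follows. This use of Trudinger's inequality comes from the
Cahn--Hilliard equation with logarithmic potential \cite{MZ}.

In case (b), \eqref{eq:six} follows at once from the bound on $\norm f$.

In case (c), let $C_8$ be the norm of $\cR$ on $L^8$ and $c_*=1/(16C_8)$. Then
\[
\inner{\cT f}{f^7}\ge(a_0-2\mu b^2C_8)\norm f_8^8\ge\tfrac{a_0}2\norm f_8^8 .
\]
Put $\Theta(s)=\int_0^sf^7$, so that
$c(b-s)^{-6}-C\le\Theta(s)\le bf(s)^7$. Testing \eqref{eq:trace} with $f^7$
gives
\[
\ddt\int_\Omega\Theta(s)\dx+c\Big(\int_\Omega\Theta(s)\dx\Big)^{8/7}\le C.
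\]
This bounds $\int_\Omega\Theta(s)\dx$ for $t\ge\tau$, independently of its
initial value, and \eqref{eq:six} follows.

By \eqref{eq:six}, Proposition \ref{prop:uniform} and Lemma \ref{lem:sep}, we
have $s^n\le b-c_\tau$ for $t\ge\tau$. The functions $f_n$ are bounded in
$C^k([0,b-c_\tau])$ for every $k$. Hence \eqref{eq:Hk} holds for $t\ge\tau$
with constants independent of $n$ and $\B_0$. A uniform $H^k$ bound yields,
by \eqref{eq:Hk}, a bound in $L^2(t,t+1;H^{k+1})$. Applied with $k+1$,
\eqref{eq:Hk} then yields a uniform $H^{k+1}$ bound after an arbitrarily short
further time. As $\tau$ is arbitrary, induction gives
$\norm{\B^n(t)}_{H^k}\le C(k,\tau)$ for all $k$ and $t\ge\tau$. These bounds
pass to the limit. The bounds on $\bu$ and on all time derivatives follow from
\eqref{eq:u} and \eqref{eq:B}. \qed

\begin{thebibliography}{99}

\bibitem{BB2011}
J. W. Barrett and S. Boyaval, Existence and approximation of a (regularized)
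Oldroyd-B model, Math. Models Methods Appl. Sci. {\bf 21} (2011), 1783--1837.

\bibitem{BB2018}
J. W. Barrett and S. Boyaval, Finite element approximation of the FENE-P
model, IMA J. Numer. Anal. {\bf 38} (2018), 1599--1660.

\bibitem{BS2018}
J. W. Barrett and E. S\"uli, Existence of large-data global-in-time
finite-energy weak solutions to a compressible FENE-P model, Math. Models
Methods Appl. Sci. {\bf 28} (2018), 1929--2000.

\bibitem{BBM}
M. Bathory, M. Bul\'\i\v{c}ek and J. M\'alek, Large data existence theory for
three-dimensional unsteady flows of rate-type viscoelastic fluids with stress
diffusion, Adv. Nonlinear Anal. {\bf 10} (2021), 501--521.

\bibitem{BF}
F. Bernis and A. Friedman, Higher order nonlinear degenerate parabolic
equations, J. Differential Equations {\bf 83} (1990), 179--206.

\bibitem{BDJ}
R. B. Bird, P. J. Dotson and N. L. Johnson, Polymer solution rheology based on
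a finitely extensible bead-spring chain model, J. Non-Newton. Fluid Mech.
{\bf 7} (1980), 213--235.

\bibitem{Brezis}
H. Brezis, {\it Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BMR}
M. Bul\'\i\v{c}ek, J. M\'alek and C. Rodriguez, Global well-posedness for
two-dimensional flows of viscoelastic rate-type fluids with stress diffusion,
J. Math. Fluid Mech. {\bf 24} (2022); arXiv:2204.00378.

\bibitem{Calderon}
A. P. Calder\'on, Commutators of singular integral operators, Proc. Nat. Acad.
Sci. U.S.A. {\bf 53} (1965), 1092--1099.

\bibitem{Chupin}
L. Chupin, Global strong solutions for some differential viscoelastic models,
SIAM J. Appl. Math. {\bf 78} (2018); arXiv:1807.06946.

\bibitem{CK}
P. Constantin and M. Kliegl, Note on global regularity for two-dimensional
Oldroyd-B fluids with diffusive stress, Arch. Ration. Mech. Anal. {\bf 206}
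(2012), 725--740.

\bibitem{CS}
P. Constantin and W. Sun, Remarks on Oldroyd-B and related complex fluid
models, Commun. Math. Sci. {\bf 10} (2012), 33--73.

\bibitem{GKT}
P. Gutierrez-Castillo, A. Kagel and B. Thomases, Three-dimensional
viscoelastic instabilities in a four-roll mill geometry at the Stokes limit,
Phys. Fluids {\bf 32} (2020).

\bibitem{HL}
D. Hu and T. Leli\`evre, New entropy estimates for Oldroyd-B and related
models, Commun. Math. Sci. {\bf 5} (2007), 909--916.

\bibitem{KMT}
R. Kupferman, C. Mangoubi and E. S. Titi, A Beale--Kato--Majda breakdown
criterion for an Oldroyd-B fluid in the creeping flow regime, Commun. Math.
Sci. {\bf 6} (2008), 235--256.

\bibitem{LS}
P.-L. Lions and A.-S. Sznitman, Stochastic differential equations with
reflecting boundary conditions, Comm. Pure Appl. Math. {\bf 37} (1984),
511--537.

\bibitem{LT}
Y. Liu and D. Trautwein, On a diffuse interface model for incompressible
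viscoelastic two-phase flows, arXiv:2212.13507.

\bibitem{Masmoudi}
N. Masmoudi, Global existence of weak solutions to macroscopic models of
polymeric flows, J. Math. Pures Appl. {\bf 96} (2011), 502--520.

\bibitem{Meyers}
N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order
elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa (3) {\bf 17}
(1963), 189--206.

\bibitem{MZ}
A. Miranville and S. Zelik, Robust exponential attractors for Cahn--Hilliard
type equations with singular potentials, Math. Methods Appl. Sci. {\bf 27}
(2004), 545--582.

\bibitem{Nash}
J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J.
Math. {\bf 80} (1958), 931--954.

\bibitem{OT}
F. Otto and A. E. Tzavaras, Continuity of velocity gradients in suspensions of
rod-like molecules, Comm. Math. Phys. {\bf 277} (2008), 729--758.

\bibitem{Peng1}
S. Peng, Pressure quotients and endpoint velocity-clock criteria for
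non-diffusive viscoelastic flows, Preprint (2026), arXiv:2606.25258.

\bibitem{Peng2}
S. Peng, Entropy-compatible barrier schemes for diffusive FENE flows, Preprint
(2026), arXiv:2606.05209.

\bibitem{SB}
R. Sureshkumar and A. N. Beris, Effect of artificial stress diffusivity on the
stability of numerical calculations and the flow dynamics of time-dependent
viscoelastic flows, J. Non-Newton. Fluid Mech. {\bf 60} (1995), 53--80.

\bibitem{Thomases}
B. Thomases, An analysis of the effect of stress diffusion on the dynamics of
creeping viscoelastic flow, J. Non-Newton. Fluid Mech. {\bf 166} (2011),
1221--1228.

\bibitem{WZZ}
Y. Wang, S. Zhang and Z. Zhang, Global well-posedness of strong solutions to
the initial-boundary value problem for a two-dimensional stress-diffusive
Oldroyd-B model in the creeping flow regime, Preprint (2026),
arXiv:2608.25333.

\end{thebibliography}
\end{document}
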